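\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Reconstructing Every Sequence From $O(\log\log n)$ Subsequence Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown binary sequence of length $n$ is to be recovered from queries, each of which returns the number of occurrences of a chosen word as a subsequence.
Richomme and Rosenfeld showed that $O(\sqrt{n\log n})$ adaptive queries suffice and suggested that $O(\log n)$ might be enough.
We confirm this and go further.
First, we give an explicit set of at most $16\log n+17$ queries, fixed in advance, from which every binary sequence of length $n\geq 20$ can be recovered in polynomial time.
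Second, we prove that $O(\log\log n)$ queries, asked in two rounds, suffice in the worst case. Over an alphabet of size $q$, the bound becomes $O(q^2\log\log n)$.
The proof adapts a technique from deletion-correcting codes, in which the difference of two confusable sequences is partitioned into a few pieces of constant sign and then detected by Varshamov-Tenengolts syndromes.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ECOVERING} a sequence from statistics of its subsequences is a basic problem in combinatorics on words and in the study of deletion channels.
For sequences $\bm{x}$ and $\bm{u}$, the \emph{subsequence count} $\binom{\bm{x}}{\bm{u}}$ is the number of ways in which $\bm{u}$ can be obtained from $\bm{x}$ by deleting symbols.
It is natural to ask how little of this information is needed to identify $\bm{x}$.

The literature measures this in two ways.
The first bounds the \emph{length} of the words $\bm{u}$ and leads to Kalashnik's $k$-deck problem \cite{Kalashnik}. For sequences of length $n$, words of length $O(\sqrt n)$ suffice \cite{KR}, and length $\exp(\Omega(\sqrt{\log n}))$ is necessary \cite{DS}; see \cite{Angal} for a recent account.
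The second, which is our subject, bounds the \emph{number} of words $\bm{u}$ and allows them to be long and to be chosen adaptively.
Fleischmann, Lejeune, Manea, Nowotka, and Rigo \cite{FLMNR} posed this problem and showed that $\lfloor n/2\rfloor+1$ queries determine a binary sequence of length $n$.
Richomme and Rosenfeld \cite{RR} reduced the number to $7\lceil\sqrt{n\log n}\rceil+4$, which is, to our knowledge, the best published bound.
They also obtained an average of $O(\log n)$ queries for a uniformly random sequence, and suggested that $O(\log n)$ queries might suffice for every sequence.

The obstacle in \cite{RR} comes from long runs.
The count of $01^{\ell}$ is a weighted sum of the lengths of the runs of zeros, and for large $\ell$ the weights decay geometrically.
If all runs are short, their lengths can be read off like the digits of a number.
A long run overflows into the neighboring digits, so long runs are located and measured separately, and balancing the two costs produces the square root.

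We remove this obstacle with an idea from coding theory.
Sun and Ge \cite{SG} showed that two sequences that are confusable under a few deletions and substitutions can be partitioned into a few simple sub-pairs. In the cases they treat, the difference of suitable accumulative sequences keeps its sign on each sub-pair.
A nonzero sequence with few sign changes cannot have many vanishing Varshamov-Tenengolts (VT) syndromes. This form of Descartes' rule of signs was used earlier by Sima and Bruck \cite{SB} and by Pi and Zhang \cite{PZ}.

In our problem the two competing sequences may be arbitrarily far apart, so no such partition is available at the outset.
Our key observation is that a few queries \emph{force} one near the first disagreement.
If two sequences agree on a short block of queries, then immediately after their common prefix both are almost constant over a long window. On this window, the difference of their accumulative sequences consists of a few constant pieces.
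A quantitative version of the sign-change argument then shows that a few further queries separate all such pairs.
Our results are as follows.
\begin{itemize}
  \item For $n\geq 20$, an explicit set of at most $16\log n+17$ words, depending only on $n$, determines every binary sequence of length $n$, with polynomial-time decoding (Theorem \ref{thm:log}). This answers the question of \cite{RR} without any adaptivity.
  \item Once the numbers of zeros and ones are known, $O(\log\log n)$ further non-adaptive queries determine every binary sequence (Theorem \ref{thm:loglog}). This worst-case bound also improves on the average-case bound of \cite{RR}.
  \item Over an alphabet of size $q$, $O(q^2\log\log n)$ queries suffice (Corollary \ref{cor:q}), compared with $O(q^2\sqrt{n\log n})$ in \cite{RR}.
\end{itemize}

Several ingredients are known.
Queries made of one symbol and one run appear in \cite{FLMNR,RR}, and the use of their geometrically decaying weights is taken from \cite{RR}.
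The link between subsequence counts and power sums is used in \cite{KR,Scott}, and Gabrys and Milenkovic \cite{GM} relate it to VT codes.
Testing a difference against a polynomial that peaks at the first disagreement is the method of \cite{KR,BEK}.

Section \ref{sec:pre} fixes the notation and converts subsequence counts into weighted VT syndromes.
Section \ref{sec:partition} proves the partitioning theorem.
Section \ref{sec:queries} contains the two constructions.
Section \ref{sec:discussion} treats larger alphabets and states what remains open, and Section \ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:pre}

For integers $i\leq j$, we write $[i,j]=\{i,i+1,\ldots,j\}$. Logarithms are to base $2$.
For $c\in\{0,1\}$, let $\bar c=1-c$, and let $|\bm{x}|_c$ be the number of symbols $c$ in $\bm{x}$.
The pair $(n_0,n_1)=(|\bm{x}|_0,|\bm{x}|_1)$ is the \emph{composition} of $\bm{x}$.
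A \emph{query} is a word $\bm{u}$, and its answer is $\binom{\bm{x}}{\bm{u}}$.
Two sequences \emph{agree on} $\bm{u}$ if they give the same answer.
Reversing both $\bm{x}$ and $\bm{u}$ does not change the answer.
Apart from single symbols, we only use the queries
\[
  \bm{u}_{c,a}=\bar c\,c^{\,a+1},\qquad c\in\{0,1\},\ a\geq 0,
\]
and their reversals.

\begin{definition}
For a binary sequence $\bm{x}$ and a symbol $c$, the \emph{accumulative sequence} $\bm{f}^c(\bm{x})$ has length $|\bm{x}|_c$, and its $i$-th entry $f^c(\bm{x})_i$ is the number of symbols $\bar c$ that precede the $i$-th symbol $c$ of $\bm{x}$.
\end{definition}

This sequence is non-decreasing.
Classifying the occurrences of $\bm{u}_{c,a}$ by the position of their first symbol $c$ gives
\begin{equation}\label{eq:count}
  \binom{\bm{x}}{\bm{u}_{c,a}}=\sum_{i=1}^{n_c} f^c(\bm{x})_i\binom{n_c-i}{a}.
\end{equation}

For $a,d\in[0,M]$, define the weight
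\begin{equation}\label{eq:weight}
  w_{M,a}(d)=\frac{\binom{M-d}{a}}{\binom{M}{a}}=\prod_{e=0}^{d-1}\Big(1-\frac{a}{M-e}\Big).
\end{equation}
Then $w_{M,a}(0)=1$, and $w_{M,a}(d)=0$ for $d>M-a$.
For $1\leq d\leq M-a$, every factor lies between $0$ and $1-a/M$. Hence, for $\theta>0$,
\begin{equation}\label{eq:decay}
  (1-\theta)M\leq a\leq M\quad\Longrightarrow\quad 0\leq w_{M,a}(d)\leq\theta^d \ \text{ for all } d\in[0,M].
\end{equation}

The $k$-th order \emph{VT syndrome} of a real sequence $(z_0,\ldots,z_M)$ is $\sum_d d^kz_d$.
The next lemma shows that $r+1$ consecutive queries yield the VT syndromes of orders $0,\ldots,r$ of a weighted sequence.

\begin{lemma}\label{lem:VT}
Let $a\in[0,M]$, let $g_0,\ldots,g_M$ be real numbers, and let $P$ be a polynomial of degree at most $r$.
Then $\sum_{d=0}^M g_d\,w_{M,a}(d)P(d)$ is a linear combination of the sums $\sum_{d=0}^M g_d\binom{M-d}{a+j}$, $j\in[0,r]$, with coefficients depending only on $M$, $a$, and $P$.
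\end{lemma}

\begin{IEEEproof}
Viewed as a polynomial in $d$, $\binom{M-a-d}{j}$ has degree $j$.
Thus $P(d)=\sum_{j=0}^r\gamma_j\binom{M-a-d}{j}$ for suitable $\gamma_j$.
The claim follows from the identity
\begin{equation}\label{eq:identity}
  \binom{M-d}{a}\binom{M-a-d}{j}=\binom{a+j}{j}\binom{M-d}{a+j},
\end{equation}
which holds for all $d\in[0,M]$.
\end{IEEEproof}

We use the following notation for any two distinct sequences $\bm{x},\bm{y}$ with the same composition $(n_0,n_1)$.
Let $\bm{p}$ be their longest common prefix, and write $\bm{x}=\bm{p}\bm{x}'$ and $\bm{y}=\bm{p}\bm{y}'$.
The sequences $\bm{x}'$ and $\bm{y}'$ have the same composition and begin with different symbols, so each contains both symbols.
For $c\in\{0,1\}$, put $M_c=|\bm{x}'|_c-1\geq 0$ and
\[
  z^c_d=f^c(\bm{x}')_{d+1}-f^c(\bm{y}')_{d+1},\qquad d\in[0,M_c].
\]
Exactly one of $\bm{x}'$ and $\bm{y}'$ begins with $c$, so $z^c_0\neq 0$. Clearly $|z^c_d|\leq n_{\bar c}$.
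The contributions of $\bm{p}$ to (\ref{eq:count}) cancel, and therefore
\begin{equation}\label{eq:diff}
  \binom{\bm{x}}{\bm{u}_{c,a}}-\binom{\bm{y}}{\bm{u}_{c,a}}=\sum_{d=0}^{M_c}z^c_d\binom{M_c-d}{a}.
\end{equation}

\section{A Local Partitioning Theorem}\label{sec:partition}

We show that agreement on a block of queries for the symbol $c$ forces a partition of the difference sequence that belongs to the other symbol.

\begin{theorem}\label{thm:partition}
Let $\bm{x}\neq\bm{y}$ have the same composition, and let $c\in\{0,1\}$.
Let $\rho\geq2$, $r\geq1$, $\alpha\geq 1$, and $a$ be integers such that
\[
  \rho^{\alpha}\geq 4n_{\bar c}\qquad\text{and}\qquad \Big(1-\frac1{2\rho}\Big)M_c\leq a\leq M_c.
\]
Suppose that $\bm{x}$ and $\bm{y}$ agree on $\bm{u}_{c,a},\bm{u}_{c,a+1},\ldots,\bm{u}_{c,a+r+1}$.
Then $M_{\bar c}\geq\rho^r$, and the first $\rho^r$ entries of both $\bm{f}^{\bar c}(\bm{x}')$ and $\bm{f}^{\bar c}(\bm{y}')$ lie in $[0,\alpha-1]$.
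In particular, the first $\rho^r$ entries of $\bm{z}^{\bar c}$ can be partitioned into at most $2\alpha-1$ constant substrings.
\end{theorem}

\begin{IEEEproof}
Write $M=M_c$, $z_d=z^c_d$, and $w=w_{M,a}$.
We claim that
\begin{equation}\label{eq:claim}
  f^c(\bm{y}')_{d+1}>\rho^r\quad\text{for some } d\leq\min\{\alpha-1,M\}.
\end{equation}
Assume otherwise. Since the entries of $\bm{f}^c(\bm{x}')$ are non-negative, we then have $z_d\geq-\rho^r$ for all $d\leq\min\{\alpha-1,M\}$.
Choose $s\in\{r,r+1\}$ with $(-1)^s=\sgn(z_0)$, and let
\[
  Q(d)=(-1)^s\prod_{j=1}^s\Big(1-\frac dj\Big).
\]
Then $z_0Q(0)=|z_0|\geq1$.
For $d\geq1$ we have $Q(d)=\binom{d-1}{s}$, which lies between $0$ and $2^{d-1}$ and vanishes for $d\leq r$.
By (\ref{eq:decay}), it follows that $0\leq w(d)Q(d)\leq\rho^{-d}/2$ for $d\geq 1$, and hence $\sum_{d\geq D}w(d)Q(d)\leq\rho^{-D}$ for every $D\geq1$.
Using $z_d\geq-\rho^r$ for $r<d<\alpha$ and $z_d\geq-n_{\bar c}$ for $d\geq\alpha$, we obtain
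\[
  \sum_{d=0}^M z_d\,w(d)Q(d)\geq 1-\rho^r\rho^{-r-1}-n_{\bar c}\,\rho^{-\alpha}\geq\frac14 .
\]
However, this sum is zero by (\ref{eq:diff}) and Lemma \ref{lem:VT}, since $\deg Q\leq r+1$. This proves (\ref{eq:claim}).

By (\ref{eq:claim}), some prefix of $\bm{y}'$ contains more than $\rho^r$ symbols $\bar c$ and at most $\alpha-1$ symbols $c$.
Exchanging the roles of $\bm{x}$ and $\bm{y}$ shows that the same holds for $\bm{x}'$.
This gives $M_{\bar c}\geq\rho^r$ and the bound on the entries.
Finally, a non-decreasing sequence with entries in $[0,\alpha-1]$ changes its value at most $\alpha-1$ times, so the difference of two such sequences changes its value at most $2\alpha-2$ times.
\end{IEEEproof}

\begin{remark}
For $d<\alpha$, the proof needs only a lower bound on $z_d$.
The parity of $s$ is chosen so that large positive entries reinforce the leading term.
This is why the conclusion holds for both sequences, and not merely for one of them.
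\end{remark}

\section{Query Constructions}\label{sec:queries}

\subsection{An Explicit Non-Adaptive Construction}

When the number of syndromes is logarithmic, no run is long enough to overflow, and the sequence can be decoded one symbol at a time.

\begin{theorem}\label{thm:log}
Let $n\geq20$, $r=\lfloor\log n\rfloor$, and $a_i=\lceil(2/3)^in\rceil$ for $i\in[1,4]$.
Consider the query $0$, the queries
\[
  \bm{u}_{c,a_i+j},\qquad c\in\{0,1\},\ i\in[1,4],\ j\in[0,r],
\]
and their reversals.
Every $\bm{x}\in\{0,1\}^n$ can be recovered in polynomial time from the answers to these at most $16\log n+17$ queries.
\end{theorem}

\begin{IEEEproof}
The query $0$ gives the composition of $\bm{x}$.
Suppose that $\bm{x}=\bm{p}\bm{x}'$, where $\bm{p}$ is known and has length at most $n/2$. We show how to find the first symbol of $\bm{x}'$.

Let $c$ be a most frequent symbol of $\bm{x}'$, and let $M=|\bm{x}'|_c-1$. Both are known.
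Since $n\geq20$, we have $M\geq n/4-1\geq(2/3)^4n$.
Take the least $i\geq1$ with $(2/3)^in\leq M$. Then $i\leq 4$, and $a=a_i$ satisfies $2M/3\leq a\leq M$.
Subtracting the known contribution of $\bm{p}$ from (\ref{eq:count}), we obtain the sums $\sum_{d=0}^Mf^c(\bm{x}')_{d+1}\binom{M-d}{a+j}$ for $j\in[0,r]$.
By Lemma \ref{lem:VT} with $P(d)=\prod_{j=1}^r(1-d/j)$, we can compute
\[
  \sum_{d=0}^Mf^c(\bm{x}')_{d+1}\,w_{M,a}(d)P(d)=f^c(\bm{x}')_1+(-1)^rE,
\]
where, by (\ref{eq:decay}),
\[
  0\leq E\leq n\sum_{d>r}\binom{d-1}{r}3^{-d}=\frac{n}{2^{r+1}}<1 .
\]
Rounding down if $r$ is even, and up if $r$ is odd, gives $f^c(\bm{x}')_1$.
The first symbol of $\bm{x}'$ is $c$ exactly when this number is zero.

In this way we recover the first $\lceil n/2\rceil$ symbols of $\bm{x}$, and the reversed queries give the last $\lceil n/2\rceil$ symbols.
Each step uses polynomially many operations on rational numbers of polynomial bit length.
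\end{IEEEproof}

\subsection{A Doubly Logarithmic Construction}

\begin{theorem}\label{thm:loglog}
For every composition $(n_0,n_1)$ with $n=n_0+n_1\geq 4$, there is a set of $O(\log\log n)$ queries whose answers distinguish all binary sequences of that composition.
Consequently, a binary sequence of unknown length $n$ can be reconstructed deterministically from $O(\log\log n)$ queries asked in two rounds.
\end{theorem}

The plan is to apply Theorem \ref{thm:partition} and then to detect the resulting difference sequence with queries for the other symbol.
The value of $\rho$ depends on the location of the first disagreement, so the construction has several levels.
We first describe a single level.

Let $L=\max\{\lceil\log n\rceil,32\}$.
Fix integers $\rho\geq2$ and $N\in[1,n]$, and put
\begin{equation}\label{eq:parameters}
  \kappa=\Big\lceil\frac{\log L}{\log\rho}\Big\rceil,\qquad K=\rho^{\kappa},\qquad
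  \alpha=\Big\lceil\frac{\log(4N)}{\log\rho}\Big\rceil,\qquad W=K^8,\qquad h=\Big\lfloor\frac N{K^4}\Big\rfloor .
\end{equation}
Note that $K\geq\max\{\rho,L\}$.
In Definition \ref{def:admissible} and Lemmas \ref{lem:large}--\ref{lem:set}, we assume that $N>K^{14}$. Then
\begin{equation}\label{eq:sizes}
  \rho^{\alpha}<4N\rho\leq N^2,\qquad \alpha\leq2L,\qquad h\geq K^{10}.
\end{equation}

\begin{definition}\label{def:admissible}
A pair $(M,\bm{z})$ is \emph{admissible} if $M$ is an integer with $N/K^3\leq M\leq N$, the sequence $\bm{z}=(z_0,\ldots,z_{W-1})$ is the difference of two non-decreasing sequences with entries in $[0,\alpha-1]$, and $z_0\neq0$.
To such a pair we associate the real polynomial
\[
  F_{M,\bm{z}}(b)=\sum_{d=0}^{W-1}z_d\prod_{e=0}^{d-1}\Big(1-\frac b{M-e}\Big).
\]
\end{definition}

For an admissible pair we have $M>K^{11}\geq2W$, and hence
\begin{equation}\label{eq:room}
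  M-W\geq\frac M2\geq\frac{N}{2K^3}\geq16h .
\end{equation}
By (\ref{eq:weight}), $F_{M,\bm{z}}(b)=\sum_{d<W}z_d\,w_{M,b}(d)$ for every $b\in[9h,11h]$.
The first lemma below is a quantitative form of the sign-change argument in \cite{SG,SB,PZ}.

\begin{lemma}\label{lem:large}
For every admissible pair $(M,\bm{z})$, there is some $b\in[9h,11h]$ with $|F_{M,\bm{z}}(b)|\geq2^{-9L^2}$.
\end{lemma}

\begin{IEEEproof}
Let $t_1<\cdots<t_s$ be the indices of those nonzero entries of $\bm{z}$ whose sign differs from that of the preceding nonzero entry.
Since $\bm{z}$ consists of at most $2\alpha-1$ constant substrings, we have $s\leq2\alpha-2\leq4L$.
The polynomial
\[
  P(d)=\sgn(z_0)\prod_{i=1}^s(2t_i-1-2d)
\]
satisfies $z_dP(d)\geq0$ for all $d\in[0,W-1]$, and $z_0P(0)\geq1$.
With $a=9h$, it follows that
\begin{equation}\label{eq:positive}
  \sum_{d<W}z_d\,w_{M,a}(d)P(d)\geq1 .
\end{equation}

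By (\ref{eq:sizes}) and (\ref{eq:room}), we have $a+s\leq11h\leq M$.
Newton's formula gives $P(d)=\sum_{j=0}^s\gamma_j\binom{M-a-d}{j}$, where
\[
  \gamma_j=\sum_{i=0}^j(-1)^{j-i}\binom ji P(M-a-i).
\]
Since $|P(d)|\leq(2n)^s$ for $d\in[0,n]$, we have $|\gamma_j|\leq(4n)^s$.
Dividing (\ref{eq:identity}) by $\binom Ma$ yields
\[
  w_{M,a}(d)\binom{M-a-d}{j}=\binom{M-a}{j}w_{M,a+j}(d).
\]
Thus (\ref{eq:positive}) implies
\[
  1\leq\sum_{j=0}^s\gamma_j\binom{M-a}{j}F_{M,\bm{z}}(a+j)\leq(s+1)(4n^2)^s\max_{j\in[0,s]}|F_{M,\bm{z}}(a+j)| .
\]
The lemma follows because $(s+1)(4n^2)^s\leq(8n^2)^s\leq2^{4L(2L+3)}\leq2^{9L^2}$.
\end{IEEEproof}

Next we pass from one value that is not too small to almost all values.

\begin{lemma}\label{lem:few}
For every admissible pair $(M,\bm{z})$, fewer than $6L^2$ integers $b\in[9h,11h]$ satisfy $|F_{M,\bm{z}}(b)|\leq2^{-7L^3}$.
\end{lemma}

\begin{IEEEproof}
Write $F=F_{M,\bm{z}}$ and $\mu=6L^2$.
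Let $\zeta$ be a complex number with $|\zeta-10h|\leq10h$.
For every real $X\geq10h$, we have $|X-\zeta|\leq(X-10h)+10h=X$.
By (\ref{eq:room}), every factor $1-\zeta/(M-e)$ with $e<W$ therefore has modulus at most one, and $|F(\zeta)|\leq\alpha W\leq n^2$.
Cauchy's estimate on a circle of radius $9h$ now gives
\begin{equation}\label{eq:cauchy}
  \frac{|F^{(\mu)}(\xi)|}{\mu!}\leq\frac{n^2}{(9h)^{\mu}}\qquad\text{for all real }\xi\text{ with }9h\leq\xi\leq11h .
\end{equation}

Suppose that $|F(b_i)|\leq2^{-7L^3}$ for distinct integers $b_1,\ldots,b_\mu\in[9h,11h]$.
Let $G$ be the polynomial of degree less than $\mu$ that interpolates $F$ at these points, and let $b\in[9h,11h]$.
As the nodes are distinct integers, each Lagrange basis polynomial has modulus at most $(2h)^{\mu-1}$ at $b$. Hence
\[
  |G(b)|\leq\mu(2h)^{\mu-1}2^{-7L^3}\leq n^{\mu}2^{-7L^3}\leq2^{-L^3}.
\]
The remainder formula for interpolation and (\ref{eq:cauchy}) give
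\[
  |F(b)-G(b)|\leq n^2\Big(\frac{2h}{9h}\Big)^{\mu}\leq2^{2L-12L^2}.
\]
Since $L\geq32$, we conclude that $|F(b)|<2^{-9L^2}$ for all $b\in[9h,11h]$, which contradicts Lemma \ref{lem:large}.
\end{IEEEproof}

The partition also limits the number of admissible pairs, so that a small set of points serves all of them.

\begin{lemma}\label{lem:set}
There is a set $\mathcal{B}(\rho,N)\subseteq[9h,11h]$ of size at most $76\kappa$ such that every admissible pair $(M,\bm{z})$ satisfies $|F_{M,\bm{z}}(b)|>2^{-7L^3}$ for some $b\in\mathcal{B}(\rho,N)$.
\end{lemma}

\begin{IEEEproof}
A non-decreasing sequence of length $W$ with entries in $[0,\alpha-1]$ is determined by the number of its entries below $v$, for each $v\in[1,\alpha-1]$.
Since $W+1\leq\rho^{9\kappa}$, (\ref{eq:sizes}) shows that the number of admissible pairs is at most
\[
  N(W+1)^{2\alpha}\leq N\rho^{18\kappa\alpha}\leq N^{1+36\kappa}\leq N^{37\kappa}.
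\]
Choose $76\kappa$ elements of $[9h,11h]$ independently and uniformly at random.
For a fixed admissible pair, Lemma \ref{lem:few} shows that each chosen $b$ satisfies $|F_{M,\bm{z}}(b)|\leq2^{-7L^3}$ with probability at most
\[
  \frac{6L^2}{2h+1}\leq\frac{6K^2}{N/K^4}\leq\frac{K^7}{N}\leq N^{-1/2}.
\]
The probability that all chosen elements fail for some admissible pair is thus at most $N^{37\kappa}N^{-38\kappa}<1$.
\end{IEEEproof}

It remains to assemble the levels.

\begin{IEEEproof}[Proof of Theorem \ref{thm:loglog}]
We may assume that $n_0,n_1\geq1$.
Let $J=\lceil\log L\rceil$. For $j\in[0,J]$, put
\[
  \rho_j=2^{2^j},\qquad\theta_j=\frac1{2\rho_j},\qquad\kappa_j=\Big\lceil\frac{\log L}{2^j}\Big\rceil,\qquad r_j=14\kappa_j .
\]
For each $j\in[0,J]$ and each $c\in\{0,1\}$, we ask the following queries together with their reversals.
\begin{itemize}
  \item \emph{Partitioning queries:} $\bm{u}_{c,a},\ldots,\bm{u}_{c,a+r_j+1}$ for each of the three values $a=\lceil(1-\theta_j)^i(n_c-1)\rceil$, $i\in[1,3]$.
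  \item \emph{Separating queries:} $\bm{u}_{\bar c,b}$ for $b\in\mathcal{B}(\rho_j,n_{\bar c})$, provided that $n_{\bar c}>\rho_j^{r_j}$.
\end{itemize}
Since $\sum_j\kappa_j\leq2\log L+J+1$, the number of queries is at most
\[
  4\sum_{j=0}^J\big(3(14\kappa_j+2)+76\kappa_j\big)=O(\log L)=O(\log\log n).
\]
Suppose that two distinct sequences $\bm{x},\bm{y}$ of composition $(n_0,n_1)$ agree on all of these queries. We derive a contradiction in four steps.

\emph{Step 1: Choosing a direction and a symbol.}
Let $\bm{p}$ and $\bm{s}$ be the longest common prefix and suffix of $\bm{x}$ and $\bm{y}$.
They do not overlap and do not cover all of $\bm{x}$, so
\[
  \Big(\frac{|\bm{p}|_0}{n_0}+\frac{|\bm{p}|_1}{n_1}\Big)+\Big(\frac{|\bm{s}|_0}{n_0}+\frac{|\bm{s}|_1}{n_1}\Big)<2 .
\]
The set of queries is closed under reversal. We may therefore assume that $\tau_0+\tau_1<1$, where $\tau_c=|\bm{p}|_c/n_c$.
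Choose $c$ with $\tau_c\leq\tau_{\bar c}$. Then
\begin{equation}\label{eq:tau}
  \tau_c<\frac12\qquad\text{and}\qquad M_{\bar c}+1=(1-\tau_{\bar c})n_{\bar c}>\tau_c\,n_{\bar c}.
\end{equation}

\emph{Step 2: Choosing a level.}
Let $j$ be the largest index in $[1,J]$ with $|\bm{p}|_c\leq\theta_j(n_c-1)$, and let $j=0$ if there is no such index.
Recall that $M_c=n_c-1-|\bm{p}|_c$.
If $j\geq1$, then $M_c\geq(1-\theta_j)(n_c-1)$.
If $j=0$, then $\tau_c<1/2$ gives $M_c\geq(n_c-1)/2\geq(1-\theta_0)^3(n_c-1)$.
In both cases, the least $i\geq1$ with $(1-\theta_j)^i(n_c-1)\leq M_c$ is at most $3$, and $a=\lceil(1-\theta_j)^i(n_c-1)\rceil$ satisfies $(1-\theta_j)M_c\leq a\leq M_c$.

\emph{Step 3: Obtaining an admissible pair.}
Use the parameters (\ref{eq:parameters}) with $\rho=\rho_j$ and $N=n_{\bar c}$, so that $\kappa=\kappa_j$ and $\rho^{r_j}=K^{14}$.
Put $M=M_{\bar c}$.
By Step 2 and the partitioning queries, Theorem \ref{thm:partition} applies with $r=r_j$.
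It gives $N>M\geq K^{14}$, so the separating queries for this $j$ and $c$ were asked.
It also shows that $\bm{z}=(z^{\bar c}_0,\ldots,z^{\bar c}_{W-1})$ is the difference of two non-decreasing sequences with entries in $[0,\alpha-1]$. Moreover, $z^{\bar c}_0\neq0$.

Since $\rho_J\geq2^L\geq n$ and $\rho_j\leq K<N\leq n$, we have $j<J$.
By the choice of $j$, it follows that $|\bm{p}|_c>\theta_{j+1}(n_c-1)=(n_c-1)/(2\rho^2)$.
In particular $|\bm{p}|_c\geq1$, so $n_c\geq2$ and $\tau_c>1/(4\rho^2)$.
Now (\ref{eq:tau}) gives
\[
  M\geq\frac{M+1}{2}>\frac{N}{8\rho^2}\geq\frac N{K^3}.
\]
Hence $(M,\bm{z})$ is admissible.

\emph{Step 4: Separating the two sequences.}
Let $b\in\mathcal{B}(\rho,N)$. Then $N/K^4\leq9h\leq b\leq 11h\leq M$.
Since $\bm{x}$ and $\bm{y}$ agree on $\bm{u}_{\bar c,b}$, (\ref{eq:diff}) gives $\sum_{d=0}^Mz^{\bar c}_d\,w_{M,b}(d)=0$.
For $d\geq W$, we have
\[
  w_{M,b}(d)\leq\Big(1-\frac bM\Big)^{W}\leq \exp\Big(-\frac{Wb}{N}\Big)\leq\exp(-K^4)\leq2^{-L^4}.
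\]
Consequently,
\[
  |F_{M,\bm{z}}(b)|=\Big|\sum_{d=W}^Mz^{\bar c}_d\,w_{M,b}(d)\Big|\leq n^22^{-L^4}\leq2^{-7L^3}
\]
for every $b\in\mathcal{B}(\rho,N)$. This contradicts Lemma \ref{lem:set} and proves the first assertion.

For the second assertion, ask the queries $0$ and $1$ in the first round.
Their answers give the composition, and the set constructed above is asked in the second round.
\end{IEEEproof}

\begin{remark}
Randomness is used only to show that the sets $\mathcal{B}(\rho,N)$ exist.
They depend only on $n$, $\rho$, and $N$, and they can be found by a finite search, so the resulting strategy is deterministic and correct for every input.
In contrast with Theorem \ref{thm:log}, we do not claim that this search, or the subsequent decoding, runs in polynomial time.
\end{remark}

\section{Larger Alphabets and Remaining Questions}\label{sec:discussion}

As in \cite{FLMNR,RR}, larger alphabets reduce to the binary case by projection.

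\begin{corollary}\label{cor:q}
A sequence of unknown length $n$ over an alphabet of size $q\geq 2$ can be reconstructed deterministically from $O(q^2\log\log n)$ queries asked in two rounds.
\end{corollary}

\begin{IEEEproof}
In the first round, ask for the counts of the $q$ symbols.
For two distinct symbols, consider the projection of $\bm{x}$ obtained by deleting all other symbols.
A query over these two symbols has the same answer for $\bm{x}$ as for the projection.
By Theorem \ref{thm:loglog}, all $\binom q2$ projections can therefore be recovered in the second round (projections of length less than four need only a constant number of queries).
The projections determine $\bm{x}$: its first symbol is the unique symbol that begins all $q-1$ projections in which it takes part, and we may delete this symbol from them and repeat.
\end{IEEEproof}

We do not know whether the order $\log\log n$ is optimal, and we have no lower bound for binary sequences that grows with $n$.
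A single answer may carry a linear number of bits, so counting does not exclude a constant number of queries.
In our proof, the factor $\log\log n$ arises twice.
The partition must extend over a window of polylogarithmic length, which takes about $\log\log n$ syndromes when $\rho$ is constant, and there are about $\log\log n$ levels.

\section{Conclusion}\label{sec:conclusion}

We have transferred the method of sign-preserving partitions and VT syndromes from deletion correction to reconstruction from subsequence counts.
There the partition comes from a bound on the number of errors, whereas here it is forced by the queries themselves.
The worst-case number of queries drops from $O(\sqrt{n\log n})$ to $O(\log n)$ with an explicit, non-adaptive, and efficiently decodable set, and to $O(\log\log n)$ with two rounds.
Whether a constant number of queries suffices remains open.

\end{document}
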